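\documentclass[10pt,letterpaper,journal]{IEEEtran}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{runningexample}{Running example}

\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\res}[1]{\G{\downharpoonright}#1}
\newcommand{\PTIME}{\textsf{P}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\NPcoNP}{\NP$\,\cap\,$\coNP}

\title{A short proof of the multidimensional beyond worst-case theorem
for mean-payoff objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
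\maketitle

\begin{abstract}
The \emph{beyond worst-case (BWC)} problem asks for one strategy in a
Markov decision process whose mean payoff exceeds a first threshold on
every play, and a second threshold in expectation. Clemente and Raskin
showed that in many dimensions the problem is \coNP-complete, for both
finite-memory and arbitrary strategies. Their proof uses a separate
construction for each case and analyses both with exponential tail
bounds.

We give a short, elementary proof of the same theorem. First, a strategy
that wins almost surely is made to win surely by abandoning it when the
total payoff drops below a line. Continuity of measure shows that this
costs arbitrarily little. Second, the finite-memory case is derived from
the infinite-memory one by restarting this strategy periodically inside
end-components. Fatou's lemma shows that this also costs arbitrarily
little. No concentration inequality is needed, and no earlier theorem on
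multidimensional games or decision processes is assumed. We also recover
the \NPcoNP{} bound for a unidimensional worst case, and the polynomial
bound for the beyond almost-sure problem.
\end{abstract}

\section{Introduction}

A controller that plays on a weighted graph may regard its environment
as an adversary or as a random process. The first view leads to
mean-payoff games~\cite{EM}, and the second to Markov decision processes
(MDPs). The \emph{beyond worst-case} (BWC) problem of Bruy\`ere
\emph{et al.}~\cite{BFRR} takes both views at once: the mean payoff must
be $>\vec\mu$ whatever the environment does, and its expectation must be
$>\vec\nu$. In the \emph{beyond almost-sure} (BAS) problem, the first
requirement need only hold with probability one.

Clemente and Raskin~\cite{CR} determined the complexity of these
problems for vector weights. Their main theorem says that BWC is
\coNP-complete, whether or not the controller is restricted to finite
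memory. They also place both versions in \NPcoNP{} when the worst-case
requirement concerns one component, and they place BAS in \PTIME.

\subsection{Contributions}

We reprove all of these statements (Theorems~\ref{thm:BAS}
and~\ref{thm:BWC}, Corollary~\ref{cor:uni}). Call a strategy
\emph{steady} if its total payoff stays above one increasing linear
function of time, the same on all plays. Our proof rests on two
operations.

The first is to \emph{guard} a strategy: follow it while the total
payoff after $n$ steps is at least $n/k-k$, and otherwise fall back for
good on a worst-case strategy. A play has positive mean payoff exactly
when it passes this test for some $k$. Hence, for an almost surely
winning strategy and large $k$, the fallback is improbable. So BWC is
simply BAS on the winning region of the game (Lemma~\ref{lem:guard}).

The second is to \emph{restart} a strategy every $K$ steps, which makes
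its memory finite. The key observation is that a guarded strategy is
steady. For large $K$, \emph{every} block of $K$ steps therefore has
positive total payoff, and there is never a loss to recover from
(Lemma~\ref{lem:restart}).

These two lemmas replace the technical core of~\cite{CR}. There, the
infinite-memory strategy works in phases with two switching conditions,
and is analysed by a Hoeffding-type inequality and a tail bound for
one-counter processes. The finite-memory strategy is a different one,
with recovery periods and its own error analysis. Both depend on a third
construction, which cycles through the parts of an end-component to
obtain a unichain strategy. The results on multidimensional games and
MDPs that~\cite{CR} imports are not assumed here: we prove what we need
of them.

\subsection{Related works}

The general plan comes from~\cite{BFRR,CR}: discard losing states, use
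winning end-components when memory is finite, and solve a linear system.
Proposition~\ref{prop:WEC} and the cut-off in Lemma~\ref{lem:finite} are
theirs, and a permanent fallback triggered by a low total payoff already
appears in~\cite{CR}. Our contribution is the estimate-free analysis of
the fallback, for arbitrary strategies, and the derivation of the
finite-memory case from it.

The supporting lemmas adapt known arguments. The linear system is a
variant of that of Hordijk and Kallenberg~\cite{HK}. The two-phase
strategy and the perturbation to full support follow Br\'azdil
\emph{et al.}~\cite{BBCFK}; see also~\cite{EKVY}. The BAS problem was
solved independently, in greater generality, in~\cite{CKK}. The
induction on edges in Lemma~\ref{lem:game} is the one used
in~\cite{Kop,BJK,VCDHRR}. The hardness reduction is adapted from Velner
\emph{et al.}~\cite{VCDHRR}, who also use restarts to obtain finite
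memory in games without probabilities.

Later work combines probabilistic goals with other sure constraints,
often by means of fallback strategies: parity~\cite{AKV,BRR},
energy~\cite{BKN}, window mean payoff~\cite{GG}, and Streett
conditions~\cite{YT}. We know of no proof of the multidimensional BWC
theorem other than the one in~\cite{CR}.

\subsection{Illustrating example}
\label{sec:example}

Take one dimension and $\mu=0$. In state $a$, the controller may loop
with weight $1$, or gamble by moving to $r$ with weight $0$. In $r$, a
fair coin chooses between a loop of weight $11$ and a return to $a$ of
weight $-2$. Gambling forever has mean payoff $3$ almost surely, but
$-1$ on the play $(ar)^\omega$. The guarded strategy gambles until the
total falls below $n/k-k$, and always loops in $a$ from then on. It is
steady, and its expectation tends to $3$ as $k\to\infty$. Now fix $k$,
and erase the memory every $K$ steps. For large $K$, every block has a
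positive total, the expectation is still close to $3$, and the memory is
finite.

\subsection{Structure of the paper}

Sec.~\ref{sec:prelim} fixes the notation and treats the worst-case
objective alone. Sec.~\ref{sec:BAS} solves BAS by a linear system.
Sec.~\ref{sec:BWC} introduces the two operations and proves the main
theorem, and Sec.~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}

Inequalities and limits of vectors are componentwise, and a scalar also
stands for a constant vector. We use two facts about
polyhedra~\cite{Sch}. A linear image of a polyhedron is a polyhedron,
and so is closed and convex. Feasibility of a rational system of strict
and non-strict linear inequalities is decidable in polynomial time, and
a feasible system has a rational solution.

\subsection{Weighted graphs}

Let $(S,E)$ be a finite directed graph in which every state has a
successor. A \emph{play} is an infinite path $s_0s_1\cdots$, and a
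\emph{history} is a finite one. The length of a history is its number of
edges. For a function $\varphi$ from $E$ to rational vectors, put
\[
 \TP^\varphi_n=\sum_{i<n}\varphi(s_i,s_{i+1}),\qquad
 \MP^\varphi_n=\frac1n\TP^\varphi_n ,
\]
and $\MP^\varphi=\liminf_n\MP^\varphi_n$. This last value does not
depend on any finite prefix of the play.

\subsection{Markov decision processes}

An \emph{MDP} $\G$ is such a graph, with $S$ partitioned into Controller
states $S^C$ and Random states $S^R$. Each $s\in S^R$ carries a rational
distribution $R(s)$ whose support is the set of all successors of $s$.
A \emph{strategy} $f$ maps each history ending in $S^C$ to a
distribution on the successors of its last state; it is \emph{pure} if
it never randomizes. With an initial state $s$, it defines a probability
$\Prob_{s,f}$ on plays and an expectation $\Ex_{s,f}$. An \emph{outcome}
is a play all of whose prefixes have positive probability.

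A strategy is \emph{finite-memory} if a finite stochastic Moore machine
implements it. The pairs (state, memory) then form a finite Markov chain
$\G[f]$. We use the ergodic theorem for finite chains~\cite{Nor}: almost
surely, a run enters a bottom strongly connected component (BSCC), and
its edge frequencies converge to the unique stationary edge distribution
of that BSCC, which is positive on all of its edges.

\subsection{End-components}

A set $Y\subseteq S$ is an \emph{arena} if it contains some successor of
each of its Controller states and all successors of its Random states.
It induces an MDP $\res Y$. An \emph{end-component} (EC) is a nonempty
strongly connected arena. For any $X\subseteq S$, a \emph{MEC of $X$} is
an EC that is maximal among those contained in $X$.

\begin{proposition}[cf.~\cite{dA,BK}]
\label{prop:EC}
The MECs of $X$ are pairwise disjoint and computable in polynomial time.
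Under any strategy, the states that occur infinitely often in the play
form an EC with probability one.
\end{proposition}

\subsection{Threshold problems}

We give the two objectives their own weight functions, of arbitrary
dimensions: $w$ for the worst case and $u$ for the expectation. We omit
the superscript $w$, and we let $W$ bound the absolute values of all
weights. A strategy is \emph{winning} from $s$ if $\MP>0$ on every
outcome from $s$.

Given $\G$, $w$, $u$, a state $s_0$ and a rational vector $\vec\nu$, the
\emph{BWC problem} asks for a strategy $f$ that is winning from $s_0$
and satisfies $\Ex_{s_0,f}[\MP^u]>\vec\nu$. The \emph{finite-memory BWC
problem} requires in addition that $f$ be finite-memory. The \emph{BAS
problem} replaces ``winning'' by ``$\MP>0$ almost surely''. The problems
of~\cite{CR}, with weights $u$ and thresholds $(\vec\mu;\vec\nu)$, are
the case $w=u-\vec\mu$. Taking $\vec\nu<-W$ makes the expectation
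requirement void.

\subsection{Worst-case objective}

Let $\Win$ be the set of \emph{winning states}, those with a winning
strategy. Call $\G$ \emph{pruned} if $\Win=S$. By prefix independence,
every state on an outcome of a winning strategy is winning. Hence $\Win$
is an arena, winning strategies never leave it, and $\res\Win$ is
pruned.

A strategy is \emph{steady} from $s$ if there is $c\ge1$ such that
\[
 \TP_n\ge n/c-c\quad\text{for all $n$, on every outcome from $s$.}
\]
Steady strategies are winning. The constant $c$ may be increased freely,
so finitely many steady strategies have a common one.

A \emph{spoiler} of $s$ is a choice $\tau$ of one successor for each
Random state, such that no play from $s$ that obeys $\tau$ has $\MP>0$.

\begin{lemma}
\label{lem:game}
For a state $s$, the following are equivalent: (i)~$s$ is winning;
(ii)~$s$ has no spoiler; (iii)~some pure strategy is steady from $s$.
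\end{lemma}

\begin{proof}
Every strategy has an outcome that obeys a given $\tau$, so (i) implies
(ii). Clearly (iii) implies (i). We derive (iii) from (ii) by induction
on $|E|$; the probabilities play no role.

Suppose that every Random state has one successor. By (ii), some play
from $s$ has $\MP>0$. On this play $\TP_n\to\infty$ in every component,
and some state recurs forever. So the play contains a closed walk of
total weight $>0$. Going to this walk and repeating it is steady.

Otherwise, split the outgoing edges of some Random state $r$ into two
nonempty parts, and let $\G_i$ keep only the $i$-th part ($i=1,2$). A
spoiler in $\G_i$ would be a spoiler in $\G$. By induction, each $\G_i$
has a pure strategy $f_i$ that is steady from $s$, say with constant
$c$. If no outcome of $f_2$ visits $r$, then $f_2$ is steady in $\G$. So
let $\rho$ be a prefix of an outcome of $f_2$ that ends in $r$.

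Controller keeps two histories: the first starts as $s$, and the second
as $\rho$. One of them is active, initially the first. When the $i$-th
is active, she plays as $f_i$ prescribes on it, and appends to it every
edge taken. When Random leaves $r$ by an edge of the $i$-th part, the
$i$-th history becomes the active one and receives this edge. This is
well defined, since the inactive history always ends in $r$. After $n$
steps, the two lengths add up to $n+|\rho|$, and the two totals add up
to $\TP_n$ plus the total of $\rho$. The $i$-th history is a prefix of
an outcome of $f_i$, so $\TP_n\ge n/c-2c-W|\rho|$.
\end{proof}

\section{Beyond almost-sure synthesis}
\label{sec:BAS}

For $x:E\to\mathbb R_{\ge0}$, write
$\varphi\cdot x=\sum_e x(e)\varphi(e)$ and
\[
 x(s)=\sum_t x(s,t),\qquad \partial x(s)=\sum_r x(r,s)-x(s).
\]
The \emph{mass} of $x$ is $\sum_s x(s)$. We call $x$ a \emph{flow} if
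$x(s,t)=R(s)(t)\,x(s)$ on all edges with $s\in S^R$. A \emph{circulation
on $U$} is a flow with $\partial x=0$ that vanishes outside $U\times U$.
An EC $U$ is \emph{positive} if some circulation $x$ on $U$ has
$w\cdot x>0$.

Let $X\subseteq S$ be a set in which the play is required to end. The
linear system $T(\G,X)$ has as unknowns a flow $y$, and a circulation
$x_U$ on each positive MEC $U$ of $X$. With $x=\sum_U x_U$, it requires
\begin{align}
 x(s)&=1_{s_0}(s)+\partial y(s) &&\text{for all } s,
   \tag{A}\label{eq:A}\\
 w\cdot x_U&\ge0 &&\text{for all } U, \tag{B}\label{eq:B}\\
 u\cdot x&>\vec\nu. \tag{C}\label{eq:C}
\end{align}
Here $x$ stands for the long-run edge frequencies, and $y$ carries the
initial unit of mass to where $x$ needs it. Positivity of an EC is
itself a linear feasibility question. So $T(\G,X)$ can be built and
solved in polynomial time.

\begin{lemma}
\label{lem:necessary}
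Suppose that, under some strategy from $s_0$, almost surely $\MP>0$ and
the play eventually stays in $X$, and that $\Ex[\MP^u]>\vec\nu$. Then
$T(\G,X)$ is feasible.
\end{lemma}

\begin{proof}
Let $p_n$ be the distribution of $s_n$, and let $y_n(e)$ be the expected
number of uses of $e$ in the first $n$ steps. Then $y_n$ is a flow, and
\[
 p_n=1_{s_0}+\partial y_n,\qquad y_n(s)=\sum_{k<n}p_k(s).
\]
Let $x$ be a limit point of $y_n/n$. It is a flow, and $\partial x=0$
because $\partial y_n$ is bounded. The polyhedron
$\{1_{s_0}+\partial y\mid y\text{ a flow}\}$ contains every $p_k$, hence
also the limit points of their averages. This gives a flow $y$
satisfying~\eqref{eq:A}. For every $\varphi$ we have
$\varphi\cdot y_n/n=\Ex[\MP^\varphi_n]$, so Fatou's lemma yields
\begin{equation}
\label{eq:fatou}
 \varphi\cdot x\ \ge\ \liminf_n\Ex[\MP^\varphi_n]
 \ \ge\ \Ex[\MP^\varphi].
\end{equation}
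Taking $\varphi=u$ gives~\eqref{eq:C}.

For a MEC $U$ of $X$, let $B_U$ be the event that the play eventually
stays in $U$, and let $\U=\{U\mid\Prob[B_U]>0\}$. By
Proposition~\ref{prop:EC}, almost surely exactly one $B_U$ with
$U\in\U$ occurs. An edge $e$ inside no member of $\U$ is thus almost
surely used finitely often, and~\eqref{eq:fatou} with $\varphi=-1_e$
gives $x(e)=0$. As MECs are disjoint, $x$ is a sum of circulations $x_U$
on the sets $U\in\U$. Finally, let $\varphi$ be $w$ inside $U$ and $0$
elsewhere. Then~\eqref{eq:fatou} gives
$w\cdot x_U\ge\Ex[\MP\cdot1_{B_U}]>0$. So each $U\in\U$ is positive and
satisfies~\eqref{eq:B}. Put $x_U=0$ on the other positive MECs.
\end{proof}

\begin{lemma}
\label{lem:sufficient}
Suppose that $T(\G,X)$ is feasible. Then there are a set $\U$ of MECs of
$X$, a distribution $(p_U)_{U\in\U}$, and vectors $\vec\nu_U$ with
$\sum_U p_U\vec\nu_U>\vec\nu$, such that:
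\begin{enumerate}
\item each $\res U$ has a memoryless strategy $g_U$ under which, from
every state, almost surely $\MP>0$ and $\MP^u=\vec\nu_U$;
\item there is a finite-memory strategy $g$ from $s_0$ that, for each
$U$, ends up playing $g_U$ inside $U$ with probability $p_U$.
\end{enumerate}
In particular, $g$ solves the BAS problem.
\end{lemma}

\begin{proof}
Take a rational solution. Summing~\eqref{eq:A} over $s$ shows that $x$
has mass $1$. Let $p_U$ be the mass of $x_U$, and
$\U=\{U\mid p_U>0\}$.

1) Let $a$ be a rational circulation on $U$ with $w\cdot a>0$. Let $b$
be the stationary edge distribution when Controller moves uniformly at
random in $\res U$; it is a circulation, positive on all edges inside
$U$. Let $z_U$ be $x_U+\varepsilon a+\varepsilon^2b$ scaled to mass $1$,
and put $\vec\nu_U=u\cdot z_U$. Note that $z_U\to x_U/p_U$ as
$\varepsilon\to0$. For small rational $\varepsilon>0$, we have
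$w\cdot z_U>0$ by~\eqref{eq:B} and $\sum_Up_U\vec\nu_U>\vec\nu$
by~\eqref{eq:C}. Let $g_U$ move from $s$ to $t$ with probability
$z_U(s,t)/z_U(s)$. Random moves by the same formula, since $z_U$ is a
flow. The resulting chain is irreducible with stationary edge
distribution $z_U$, and the ergodic theorem gives the claim.

2) Put $v(s)=x(s)+y(s)$, so that~\eqref{eq:A} reads
\[
 v(s)=1_{s_0}(s)+\sum_r y(r,s).
\]
In a state $s$, the strategy $g$ \emph{stops} with probability
$x(s)/v(s)$, meaning that it switches for good to the $g_U$ with
$s\in U$.\footnote{Only the fact of having stopped must be remembered.
A machine that moves before updating its memory can toss the coins, one
per state, a step in advance.} Otherwise the play moves to $t$ with
probability $y(s,t)/y(s)$, which agrees with $R$ in Random states. Until
$g$ stops, only states with $v(s)>0$ are visited. Let $v_n(s)$ be the
expected number of visits to $s$ at times $<n$, up to and including the
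stop. Then $v_0=0$ and
\[
 v_{n+1}(s)=1_{s_0}(s)+\sum_{r:\,v(r)>0}\frac{v_n(r)}{v(r)}\,y(r,s),
\]
so $v_n\le v$ by induction. Hence $g$ stops in finite expected time, and
it stops in $s$ with probability at most $x(s)$. These probabilities sum
to $1$, as do the $x(s)$, so equality holds for every $s$. Thus $g$
stops in $U$ with probability $p_U$.
\end{proof}

\begin{theorem}
\label{thm:BAS}
BAS is decidable in polynomial time, and finite memory suffices for it.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient} with $X=S$.
\end{proof}

\begin{corollary}
\label{cor:check}
One can check in polynomial time whether $\tau$ is a spoiler of $s$.
\end{corollary}

\begin{proof}
Delete the edges of Random that $\tau$ does not choose, and give all
states to Controller. Some play from $s$ has $\MP>0$ if, and only if,
BAS with void expectation requirement has a solution from $s$.
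\end{proof}

\begin{remark}
The system $T'$ in the arXiv version of~\cite{CR} demands a strictly
positive payoff from \emph{every} MEC. This is too strong, even in a
pruned MDP: let $s_0\in S^C$ have a loop of weight $-1$ and an edge to a
state whose only edge is a loop of weight $1$. Restricting the system to
positive MECs avoids the problem.
\end{remark}

\section{Beyond worst-case synthesis}
\label{sec:BWC}

\subsection{Infinite-memory synthesis}

In a pruned MDP, the BAS and BWC problems have the same answer. The next
lemma proves slightly more, and the surplus, steadiness, is what makes
the finite-memory case easy.

\begin{lemma}[Guard]
\label{lem:guard}
Let $\G$ be pruned. Suppose that, under a strategy $g$ from $s$,
almost surely $\MP>0$, and that $\Ex_{s,g}[\MP^u]>\vec\nu$. Then some
\emph{steady} strategy from $s$ has $\Ex[\MP^u]>\vec\nu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:game}, every state $t$ has a steady strategy $f_t$,
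with a common constant $c$. For an integer $k\ge c$, let $g_k$ follow
$g$ as long as $\TP_n\ge n/k-k$. At the first time $m$ at which this
fails in some component, $g_k$ switches for good to $f_{s_m}$. In that
case $m\ge1$, and for all $n\ge m$,
\begin{align*}
 \TP_n&\ge\Big(\frac{m-1}k-k\Big)-W+\Big(\frac{n-m}k-k\Big)\\
      &\ge n/k-(2k+W+1).
\end{align*}
The last bound also holds while no switch has occurred. So $g_k$ is
steady.

The events $A_k=\{\forall n:\TP_n\ge n/k-k\}$ increase with $k$, and
their union is $\{\MP>0\}$. Therefore $\Prob_{s,g}[A_k]\to1$. No switch
occurs on $A_k$, so $g$ and $g_k$ induce the same measure on it. Their
expectations of $\MP^u$ thus differ by at most
$2W(1-\Prob_{s,g}[A_k])$ in each component. Take $k$ large.
\end{proof}

\subsection{Finite-memory synthesis}

\begin{lemma}[Restart]
\label{lem:restart}
Suppose that every state $s$ of $\G$ has a steady strategy $f_s$ with
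$\Ex_{s,f_s}[\MP^u]>\vec\nu$. Then some \emph{finite-memory} strategy is
winning and has $\Ex[\MP^u]>\vec\nu$ from every state.
\end{lemma}

\begin{proof}
Let $c$ be a common constant for the $f_s$. By Fatou's lemma,
$\liminf_K\Ex_{s,f_s}[\MP^u_K]>\vec\nu$. So there are $K$ and
$\varepsilon>0$ with
\[
 K/c-c\ge1\quad\text{and}\quad
 \Ex_{s,f_s}[\MP^u_K]\ge\vec\nu+\varepsilon\ \text{ for all }s.
\]
Play in blocks of $K$ steps. In a block that starts in $s$, forget the
past and follow $f_s$. Only the current block has to be stored, so the
memory is finite. Every block has total $w$-weight $\ge1$, so
$\MP\ge1/K$ on every outcome. Averaging over blocks gives
$\Ex[\MP^u_{jK}]\ge\vec\nu+\varepsilon$ for all $j\ge1$. The induced
chain is finite, so $\MP^u_n$ converges almost surely. By bounded
convergence, $\Ex[\MP^u]\ge\vec\nu+\varepsilon$.
\end{proof}

With a void expectation requirement, Lemmas~\ref{lem:game}
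and~\ref{lem:restart} show that a pruned MDP has a finite-memory
strategy $h^{wc}$ that is winning from every state.

Lemma~\ref{lem:restart} needs the same expectation to be available from
all states, so we apply it inside ECs. An EC $U$ is \emph{winning} (a
WEC) if $\res U$ is pruned. Every WEC is contained in $\Win$.

\begin{proposition}[cf.~\cite{BFRR,CR}]
\label{prop:WEC}
Under a finite-memory winning strategy $f$, almost surely the play
eventually stays in a WEC.
\end{proposition}

\begin{proof}
Almost surely the run of $\G[f]$ enters a BSCC. A reachable BSCC
projects onto an EC $U$. From any pair $(s,m)$ in it, the machine of $f$
started with memory $m$ keeps the play in $U$. Its outcomes are suffixes
of outcomes of $f$, so they have $\MP>0$. Hence every $s\in U$ is
winning in $\res U$.
\end{proof}

\begin{lemma}
\label{lem:finite}
Let $\G$ be pruned, and let every MEC of $X$ be a WEC. If $T(\G,X)$ is
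feasible, then the finite-memory BWC problem has a solution.
\end{lemma}

\begin{proof}
Take $\U$, $p_U$, $\vec\nu_U$, $g_U$ and $g$ from
Lemma~\ref{lem:sufficient}, and $\varepsilon>0$ with
$\sum_Up_U\vec\nu_U-\varepsilon>\vec\nu$. Each $\res U$ is pruned. In
it, apply Lemma~\ref{lem:guard} to $g_U$ from every state, and then
Lemma~\ref{lem:restart}. This yields a finite-memory strategy $h_U$ that
is winning and has $\Ex[\MP^u]>\vec\nu_U-\varepsilon$ from every state
of $U$.

Follow $g$ for $N$ steps. Then switch to $h_U$ if the current state is
in some $U\in\U$, and to $h^{wc}$ otherwise. This strategy is
finite-memory and winning. With $q_U=\Prob_{s_0,g}[s_N\in U]$, its
expectation of $\MP^u$ is at least
\[
 \sum_Uq_U(\vec\nu_U-\varepsilon)-W\Big(1-\sum_Uq_U\Big).
\]
Since $q_U\to p_U$ as $N\to\infty$, this is $>\vec\nu$ for large $N$.
\end{proof}

\begin{runningexample}
In Sec.~\ref{sec:example}, the set $\{a,r\}$ is a WEC. Replace the loop
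at $a$ by an edge to a new state $b$ whose only edge is a loop of weight
$1$. The MDP is still pruned, so guarding still gives an expectation
close to $3$. But the only WEC is now $\{b\}$, and a finite-memory
winning strategy has expectation $1$.
\end{runningexample}

\subsection{Complexity}

Computing $\Win$ and the WECs by calls to a game solver gives, by
itself, only a $\PTIME^{\NP}$ algorithm. To reach \coNP, we use the fact
that supersets of them are enough to certify a negative answer.

\begin{theorem}
\label{thm:BWC}
For multidimensional mean payoff, both the BWC problem and the
finite-memory BWC problem are \coNP-complete.
\end{theorem}

\begin{proof}
\emph{Membership.} We show that the following nondeterministic procedure
has an accepting run exactly on the instances with no solution.
\begin{enumerate}
\item Guess an arena $Y$, and a spoiler of each state outside $Y$. If
$s_0\notin Y$, accept. Otherwise put $X:=Y$.
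\item In the finite-memory case only, repeat any number of times: guess
a MEC $U$ of $X$, a state $s\in U$, and a spoiler of $s$ in $\res U$;
remove $s$ from $X$.
\item Accept if $T(\res Y,X)$ is infeasible.
\end{enumerate}
Every guess is checked when it is made, and a wrong guess rejects. By
Corollary~\ref{cor:check}, the procedure runs in polynomial time.

Suppose that $f$ is a solution, and consider any run whose guesses pass
the checks. By Lemma~\ref{lem:game}, $\Win\subseteq Y$. So $s_0\in Y$
and $f$ is a strategy in $\res Y$. Moreover, $X$ contains every WEC $V$
throughout. Indeed, if $V\subseteq X$ and Step~2 picks $s\in V$, then
$V\subseteq U$; so $s$ is winning in $\res U$ and has no spoiler there.
Hence, under $f$, almost surely the play eventually stays in $X$. This
is Proposition~\ref{prop:WEC} in the finite-memory case, and otherwise
$X=Y$. By Lemma~\ref{lem:necessary} the system is feasible, so the run
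does not accept.

Suppose that there is no solution. By Lemma~\ref{lem:game}, some run
guesses $Y=\Win$ and, in the finite-memory case, repeats Step~2 until
every MEC of $X$ is a WEC. Call such a run \emph{exhaustive}. As
$\res Y$ is pruned, feasibility in Step~3 would give a solution: by
Lemmas~\ref{lem:sufficient} and~\ref{lem:guard} in the general case, and
by Lemma~\ref{lem:finite} in the finite-memory case. So this run
accepts.

\emph{Hardness.} Take a CNF formula with $m$ variables and no empty
clause. From $s_0$, Controller picks a clause. Random then picks one of
its literals $\ell$, uniformly, and the play returns to $s_0$. There is
one component for each of the $2m$ literals. The edge $(\ell,s_0)$ has
weight $1+m$ in component $\ell$, weight $1-m$ in component $\neg\ell$,
and weight $1$ in all others. The remaining edges have weight $0$. Let
$u=w$ and $\vec\nu<-W$. In view of the strategy $h^{wc}$ of $\res\Win$,
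both problems ask whether $s_0$ is winning.

If an assignment satisfies the formula, let $\tau$ pick a true literal
in each clause. On every edge allowed by $\tau$, the components of the
$m$ false literals sum to $0$. So $\tau$ is a spoiler. If the formula is
unsatisfiable, every $\tau$ picks two opposite literals. Alternating
between their clauses gains $2$ in each component every six steps, so
$\tau$ is not a spoiler. By Lemma~\ref{lem:game}, $s_0$ is winning
exactly when the formula is unsatisfiable.
\end{proof}

\begin{corollary}
\label{cor:uni}
If $w$ is unidimensional, then both problems are in \NPcoNP, whatever
the dimension of $u$.
\end{corollary}

\begin{proof}
In one dimension, deciding whether a state is winning is in
\NPcoNP~\cite{EM,ZP}. With an oracle for this question, the sets $Y$ and
$X$ of an exhaustive run can be computed in polynomial time, and that
run decides the instance. The class \NPcoNP{} is closed under
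polynomial-time Turing reductions.
\end{proof}

\begin{remark}
In~\cite{CR}, this corollary is phrased with all worst-case thresholds
but one set to minus the largest absolute weight, and those components
are then discarded. It also holds if they are kept as strict
constraints. In that case $w\ge0$ in all components but, say, the first.
Being winning is in \coNP{} by Lemma~\ref{lem:game} and
Corollary~\ref{cor:check}. It is in \NP{} because a state is winning
exactly when it lies in an arena $Z$ such that $\res Z$ is pruned for
each component taken alone. For necessity, take $Z=\Win$. For
sufficiency, play in rounds inside $Z$: follow a steady strategy for
each non-negative component for $K$ steps, and then one for the first
component for $L$ steps. If $K$ is large, and $L$ is large relative to
$K$, then every round has total weight $\ge1$.
\end{remark}

\section{Conclusions}
\label{sec:concl}

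With strict thresholds, passing from almost-sure to sure guarantees on
the winning region requires no quantitative probability theory. The
condition $\MP>0$ is an increasing union of safety conditions. One of
them captures nearly all the probability, and enforcing it with a
fallback yields a strategy uniform enough to be restarted. Together with
a linear system and an induction on edges, this gives all the complexity
bounds of~\cite{CR}. We have not estimated the parameters $k$, $K$ and
$N$, on which the decision procedures do not depend. Tail bounds such as
those of~\cite{BFRR,CR} remain the natural tool for bounding the size of
the memory.

\begin{thebibliography}{99}

\bibitem{EM}
A.~Ehrenfeucht and J.~Mycielski, ``Positional strategies for mean payoff
games,'' \emph{Int. J. Game Theory}, vol.~8, pp.~109--113, 1979.

\bibitem{BFRR}
V.~Bruy\`ere, E.~Filiot, M.~Randour, and J.-F.~Raskin, ``Meet your
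expectations with guarantees: Beyond worst-case synthesis in
quantitative games,'' \emph{Inf. Comput.}, vol.~254, pp.~259--295, 2017.
Conference version in \emph{STACS}, 2014.

\bibitem{CR}
L.~Clemente and J.-F.~Raskin, ``Multidimensional beyond worst-case and
almost-sure problems for mean-payoff objectives,'' in \emph{LICS}, 2015,
pp.~257--268. arXiv:1504.08211.

\bibitem{HK}
A.~Hordijk and L.~C.~M.~Kallenberg, ``Constrained undiscounted
stochastic dynamic programming,'' \emph{Math. Oper. Res.}, vol.~9,
pp.~276--289, 1984.

\bibitem{BBCFK}
T.~Br\'azdil, V.~Bro\v{z}ek, K.~Chatterjee, V.~Forejt, and
A.~Ku\v{c}era, ``Markov decision processes with multiple long-run
average objectives,'' \emph{Log. Methods Comput. Sci.}, vol.~10, no.~1,
2014.

\bibitem{EKVY}
K.~Etessami, M.~Kwiatkowska, M.~Y.~Vardi, and M.~Yannakakis,
``Multi-objective model checking of Markov decision processes,''
\emph{Log. Methods Comput. Sci.}, vol.~4, no.~4, 2008.

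\bibitem{CKK}
K.~Chatterjee, Z.~K\v{r}et\'insk\'a, and J.~K\v{r}et\'insk\'y,
``Unifying two views on multiple mean-payoff objectives in Markov
decision processes,'' \emph{Log. Methods Comput. Sci.}, vol.~13, no.~2,
2017.

\bibitem{Kop}
E.~Kopczy\'nski, ``Half-positional determinacy of infinite games,'' in
\emph{ICALP}, 2006.

\bibitem{BJK}
T.~Br\'azdil, P.~Jan\v{c}ar, and A.~Ku\v{c}era, ``Reachability games on
extended vector addition systems with states,'' in \emph{ICALP}, 2010.

\bibitem{VCDHRR}
Y.~Velner, K.~Chatterjee, L.~Doyen, T.~A.~Henzinger, A.~Rabinovich, and
J.-F.~Raskin, ``The complexity of multi-mean-payoff and multi-energy
games,'' \emph{Inf. Comput.}, vol.~241, pp.~177--196, 2015.

\bibitem{AKV}
S.~Almagor, O.~Kupferman, and Y.~Velner, ``Minimizing expected cost
under hard Boolean constraints, with applications to quantitative
synthesis,'' in \emph{CONCUR}, 2016.

\bibitem{BRR}
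R.~Berthon, M.~Randour, and J.-F.~Raskin, ``Threshold constraints with
guarantees for parity objectives in Markov decision processes,'' in
\emph{ICALP}, 2017.

\bibitem{BKN}
T.~Br\'azdil, A.~Ku\v{c}era, and P.~Novotn\'y, ``Optimizing the expected
mean payoff in energy Markov decision processes,'' in \emph{ATVA}, 2016.

\bibitem{GG}
P.~Gaba and S.~Guha, ``Optimising expectation with guarantees for window
mean payoff in Markov decision processes,'' arXiv:2501.05384, 2025.

\bibitem{YT}
T.~Yamauchi and K.~Tei, ``Attaining optimal values under sure
constraints,'' arXiv:2611.09244, 2026.

\bibitem{Sch}
A.~Schrijver, \emph{Theory of Linear and Integer Programming}. Wiley,
1986.

\bibitem{Nor}
J.~R.~Norris, \emph{Markov Chains}. Cambridge University Press, 1997.

\bibitem{dA}
L.~de~Alfaro, ``Formal verification of probabilistic systems,'' Ph.D.
thesis, Stanford University, 1997.

\bibitem{BK}
C.~Baier and J.-P.~Katoen, \emph{Principles of Model Checking}. MIT
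Press, 2008.

\bibitem{ZP}
U.~Zwick and M.~Paterson, ``The complexity of mean payoff games on
graphs,'' \emph{Theor. Comput. Sci.}, vol.~158, pp.~343--359, 1996.

\end{thebibliography}

\end{document}
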